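\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bV}{{\bf V}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\qfor}{{{\mathbb Q}^*_\infty(K,\Sigma)}}
\newcommand{\nor}{{\bf nor}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\hv}{{\rm hv}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\Coll}{{\rm Coll}(\omega,{\mathfrak c})}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\rest}{{\restriction}}
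\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{Necessity of Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that halving is necessary for the properness of lim inf creature
forcings with bigness, and sufficient once the levels are thinned out. This
answers a question of Ros{\l}anowski, Shelah and Spinas. We also prove that a
forgetful lim inf forcing is either proper or somewhere collapses the
continuum to $\aleph_0$, and for a standard family of creatures with halving
we determine exactly which forcings and which finite products are proper.
\end{abstract}

\maketitle

\section{Introduction}
A condition in one of the lim inf forcings $\qfor$ and $\bQ^*_f(K,\Sigma)$ of
Ros{\l}anowski and Shelah \cite{RoSh} is a sequence of finite objects, called
creatures, whose norms converge to infinity. The standard way to make such a
forcing proper \cite[Theorem 2.2.11]{RoSh} has two ingredients. {\em
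Bigness\/} is a pigeonhole principle. {\em Halving\/} is less natural: the
creatures get an extra parameter, which allows lost norm to be restored while
the lost possibilities stay lost. This device is used, for instance, in
\cite{FGKS,KrSh1,KrSh2,ShZa}. Shelah \cite[Question 4.1]{Sh} asked whether the
simplest lim inf forcing without halving is proper, and Ros{\l}anowski, Shelah
and Spinas \cite{RSS} proved that it is not. They also derived properness from
a strong form of halving alone, and the two results together gave them two
Borel proper forcings with a nonproper product. However, their collapsing
argument needs long stretches of levels with few possibilities, whereas the
forcings used in practice have rapidly growing parameters. They left open
\cite[Remark 2.9(2)]{RSS} whether halving can be dispensed with in that case.

We prove that it cannot, and we identify the kind of halving that is needed.
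In the third section we count, by means of a finite game, how many times a
creature can be halved. The main result of the fourth section (Theorem
\ref{main}) leaves two possibilities for creatures with bigness. If, above
some condition, these numbers tend to infinity along an infinite set of
levels, then the forcing becomes proper there when the levels are thinned
out. If not, then the forcing collapses $\con$ to $\aleph_0$, and so does its
restriction to every infinite set of levels. There is no assumption on the
growth of the parameters. For example, let $\varphi_n$ be any submeasures on
finite sets $X_n$ giving value at most $1$ to singletons. Then the forcing
\[\big\{\langle A_n:n<\omega\rangle:\emptyset\neq A_n\subseteq X_n\mbox{ and }
\lim_{n\to\infty}\varphi_n(A_n)=\infty\big\},\]
in which smaller sets are stronger, is either empty or equivalent to the Levy
collapse $\Coll$ (Corollary \ref{norms}). The negative answer to the question
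from \cite{RSS} is Corollary \ref{answer}.

The collapsing arguments of \cite[Section 1.4]{RoSh} and \cite[Section 2]{RSS}
decode the old reals from the generic real. For rapidly growing parameters
this approach runs against the Borel partition theorems of Di Prisco, Llopis
and Todorcevic \cite{DLT} and of Shelah and Zapletal \cite{ShZa}, so we take
another route. In the second section we split an arbitrary forgetful lim inf
forcing into a $\sigma$--closed part and a quotient. We show that the forcing
is proper if the quotient is ccc, and collapses $\con$ otherwise (Theorem
\ref{dich}). Uncountable antichains in the quotient are later obtained from
towers of length $\omega_1$. The splitting is modelled on the familiar one for
Mathias forcing; related intermediate models are studied by Kanovei, Sabok and
Zapletal \cite{KSZ}. The towers are in the spirit of Hausdorff's gap
\cite{Ha}, and their invariants resemble Todorcevic's function $\rho$
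\cite{To}.

Thinning out cannot be omitted from Theorem \ref{main}, because the halving
available at a level has to compete with the size of the lower levels. In the
fifth section we settle this competition for the creatures with norms
$\log_{d_n}(\log_2|A|-a)$. The resulting forcing is proper if and only if
\[\limsup_{n\to\infty}\frac{\log\log d_{n+1}}{\log d_n}=\infty\]
(Theorem \ref{threshold}). This also decides the properness of all finite
products of these forcings. We do not obtain a numerical criterion of this
kind for arbitrary creatures.
\medskip

\noindent {\bf Notation}\qquad As in \cite{RoSh,RSS}, $p\leq q$ means that
{\em $q$ is the stronger condition}. ``Almost all'' means all but finitely
many. A condition {\em collapses\/} $\con$ if it forces that $\con^{\bV}$ is
countable. By McAloon's lemma \cite[Lemma 26.7]{Je}, a forcing of size at most
$\con$ in which every condition collapses $\con$ is equivalent to $\Coll$.
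Throughout, $\langle\bH(n):n<\omega\rangle$ is a sequence of nonempty finite
sets.
\medskip

\noindent {\bf Creature background:}\qquad We work with the local, forgetful,
strongly finitary good creating pairs of \cite[Definition 1.1]{RSS}, and call
them simply creating pairs. They can be described as follows.

\begin{definition}
\label{pairs}
\begin{enumerate}
\item In a {\em creating pair\/} $(K,\Sigma)$ for $\bH$, the set $K$ is a
disjoint union of finite sets $K_n$ ($n<\omega$). Each {\em creature\/} $t\in
K_n$ has a norm $\nor[t]\geq 0$, a nonempty set $\pos(t)\subseteq\bH(n)$, and
a set $\Sigma(t)\subseteq K_n$ of stronger creatures. We require that
$t\in\Sigma(t)$, and that $s\in\Sigma(t)$ implies $\pos(s)\subseteq\pos(t)$
and $\Sigma(s)\subseteq\Sigma(t)$.
\item The pair is {\em weakly big\/} if for every $k$ there is $k'$ with the
following property. Whenever $\nor[t]\geq k'$ and $Y$ is a set, some
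$s\in\Sigma(t)$ with $\nor[s]\geq k$ has $\pos(s)\subseteq Y$ or $\pos(s)\cap
Y=\emptyset$.
\end{enumerate}
\end{definition}

The usual notion of bigness gives (2) with $k'=k+1$ for $k\geq 1$.

\begin{definition}
\label{forcing}
{\bf A condition} $p$ of $\bQ=\qfor$ consists of a number $i(p)$, a stem
$w^p\in\prod_{n<i(p)}\bH(n)$, and creatures $p(n)\in K_n$ for $n\geq i(p)$
such that $\lim_n\nor[p(n)]=\infty$. We put
\[p\at{n}=\begin{cases}\{w^p(n)\}&\mbox{if }n<i(p),\\
\pos(p(n))&\mbox{if }n\geq i(p),\end{cases}
\qquad\mbox{and}\qquad [p]=\prod_{n<\omega}p\at{n},\]
and we call $[p]$ the {\em box\/} of $p$.
\medskip

\noindent {\bf The order:}\quad $p\leq q$ if $i(p)\leq i(q)$, $w^q(n)\in
p\at{n}$ for $n<i(q)$, and $q(n)\in\Sigma(p(n))$ for $n\geq i(q)$.
\end{definition}

We always assume $\bQ\neq\emptyset$. Two conditions {\em agree below\/} $m$ if
they have the same stem and the same creatures at the levels $n<m$. For an
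infinite $E\subseteq\omega$, let $\bQ_E$ be the forcing of the same type that
uses only the levels in $E$. The map $p\mapsto p\rest E$ is a projection from
$\bQ$ to $\bQ_E$. If $\omega\setminus E$ is infinite too, then $\bQ$ embeds
densely into $\bQ_E\times\bQ_{\omega\setminus E}$. Thus, by interleaving the
levels, a finite product of forcings of our type is equivalent to a forcing of
our type.

\section{Proper or collapsing}
In this section $(K,\Sigma)$ is an arbitrary creating pair. We reduce the
properness of $\bQ$ to a chain condition.

\begin{definition}
For $p,q\in\bQ$ we write $p\leq^*q$ if $q(n)\in\Sigma(p(n))$ for almost all
$n$, and $p=^*q$ if $p(n)=q(n)$ for almost all $n$. Let $\bT=(\bQ,\leq^*)$.
If $G\subseteq\bT$ is generic, then $\bQ/G$ is the set $G$ ordered by $\leq$.
\end{definition}

\begin{lemma}
\label{factor}
\begin{enumerate}
\item $\bT$ is $\sigma$--closed.
\item If $p,q\leq^*r$ and $[p]\cap[q]\neq\emptyset$, then $p,q\leq r'$ for
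some $r'=^*r$.
\item $\bQ$ is equivalent to $\bT*(\bQ/\dot{G})$. Two conditions are
compatible in $\bQ/G$ if and only if their boxes meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Given $p_0\leq^*p_1\leq^*\ldots$, pick $m_0<m_1<\ldots$ so that for
$n\geq m_j$ we have $\nor[p_j(n)]\geq j$ and $p_j(n)\in\Sigma(p_i(n))$ for all
$i\leq j$. Using $p_j(n)$ for $m_j\leq n<m_{j+1}$ we get an upper bound.

\noindent (2)\quad Take a long initial segment of a point of $[p]\cap[q]$ as
the stem, and continue with the creatures of $r$.

\noindent (3)\quad By (2) with $p=q$, the identity is a projection from $\bQ$
to $\bT$. The second assertion follows from (2), as $G$ is directed and closed
under $=^*$.
\end{proof}

\begin{theorem}
\label{dich}
Let $p\in\bQ$.
\begin{enumerate}
\item If $p$ forces in $\bT$ that $\bQ/\dot{G}$ is ccc, then $\bQ$ is proper
above $p$.
\item If $p$ forces in $\bT$ that $\bQ/\dot{G}$ is not ccc, then $p$ collapses
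$\con$ in $\bQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is immediate from Lemma \ref{factor}. For (2), let $p$ force that
$\dot{f}=\langle\dot{a}_\alpha:\alpha<\omega_1\rangle$ is a sequence of
members of $\dot{G}$ with pairwise disjoint boxes.

Let $H\subseteq\bQ$ be generic with $p\in H$, let $G\subseteq\bT$ be the
induced generic filter, and let $W$ be the union of the stems of the
conditions in $H$. Every $a\in G$ is $\leq^*$ some member of $H$, so $W(n)\in
a\at{n}$ for almost all $n$. Hence each of the disjoint boxes $[a_\alpha]$
contains a finite modification of $W$. There are only countably many such
modifications, so $\omega_1^{\bV}$ is countable in $\bV[H]$. It remains to
show that $|\con^{\bV}|=\aleph_1$ in $\bV[G]$.

\begin{claim}
No $r\geq^*p$ decides all the $\dot{a}_\alpha$ in $\bT$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $r$ forces $\dot{a}_\alpha=a_\alpha$ for all $\alpha$. For every
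$\alpha$ and $j$ there is $k=k(\alpha,j)\geq i(r),i(a_\alpha)$ such that
\begin{quote}
if $n\geq k$, $t\in\Sigma(r(n))$ and $\nor[t]\geq k$, then
$\Sigma(t)\cap\Sigma(a_\alpha(n))$ contains a creature of norm at least $j$.
\end{quote}
Otherwise, by inserting infinitely many counterexamples into $r$, we would get
a condition $r'\geq^*r$ incompatible with $a_\alpha$ in $\bT$. Fix $k_0\leq
k_1$ such that uncountably many $\alpha$ satisfy $k(\alpha,0)=k_0$ and
$k(\alpha,k_0)\leq k_1$. Fix $m\geq k_1$ with $\nor[r(n)]\geq k_1$ for $n\geq
m$. Two of these ordinals, say $\alpha\neq\beta$, have
$a_\alpha\at{n}=a_\beta\at{n}$ for all $n<m$. For $n\geq m$ there is
$t\in\Sigma(r(n))\cap\Sigma(a_\alpha(n))$ of norm at least $k_0$, and then
$\Sigma(t)\cap\Sigma(a_\beta(n))\neq\emptyset$. So $[a_\alpha]$ meets
$[a_\beta]$, a contradiction.
\end{proof}

We finish with an argument going back to Balcar, Pelant and Simon \cite{BPS}.
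Let $r\geq^*p$. By the Claim there is an increasing tree $\langle
r_\sigma:\sigma\in 2^{<\omega}\rangle$ above $r$ in $\bT$ such that the two
successors of $r_\sigma$ decide some $\dot{a}_{\alpha_\sigma}$ differently.
Let $\alpha<\omega_1$ exceed all $\alpha_\sigma$. Since $\bT$ is
$\sigma$--closed, the set $X_r$ of values of $\dot{f}\rest\alpha$ forced by
extensions of $r$ has size $\con$. As $|\bT|\leq\con$, we can recursively
choose pairwise distinct $y_{r,\xi}\in X_r$ for $r\geq^*p$ and $\xi<\con$. Put
$e(y_{r,\xi})=\xi$. By density, $p$ forces that every $\xi<\con^{\bV}$ equals
$e(\dot{f}\rest\alpha)$ for some $\alpha<\omega_1$.
\end{proof}

\begin{corollary}
\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\bQ$ is proper.
\item[(b)] $\bQ$ preserves $\aleph_1$.
\item[(c)] There is no condition above which $\bQ$ is equivalent to $\Coll$.
\item[(d)] $\bT$ forces that $\bQ/\dot{G}$ is ccc.
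\item[(e)] $\bQ\times\bS$ is proper for every $\sigma$--closed forcing $\bS$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (e)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c), and
(c)$\Rightarrow$(d) by Theorem \ref{dich}. Assume (d). The product
$\bQ\times\bS$ is equivalent to $(\bT\times\bS)*(\bQ/\dot{G})$. In $\bV[G]$
the forcing $\bS$ is still $\sigma$--closed, so it preserves the ccc of
$\bQ/G$. This gives (e).
\end{proof}

\section{Halving numbers}
We now introduce a form of halving that does not depend on how the norms are
scaled, and we derive properness from it. The proof follows the usual pattern
of halving arguments \cite{KrSh2,RoSh,RSS}, except that it counts disjoint
boxes instead of stems. Bigness is not used in this section.

\begin{definition}
\label{game}
Let $t\in K$, $Y\subseteq\pos(t)$ and $k\leq k'<\omega$. The game
$\Game_{k,k'}(t,Y)$ starts with $Y_0=Y$. In inning $l$,
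\begin{itemize}
\item player I chooses $t_l\in\Sigma(t)$ with $\nor[t_l]\geq k'$ and
$\pos(t_l)\subseteq Y_l$,
\item player II chooses $s_l\in\Sigma(t_l)$ with $\nor[s_l]\geq k$, and
$Y_{l+1}=\pos(s_l)$.
\end{itemize}
The play ends when I cannot move. The {\em halving number\/}
$\hv_{k,k'}(t,Y)\leq\omega$ is the supremum of those $\ell$ for which I has a
strategy to make $\ell$ moves. We omit $Y$ when $Y=\pos(t)$.
\end{definition}

The point is that $t_{l+1}$ has to respect the possibilities of $s_l$, but
need not belong to $\Sigma(s_l)$. The number $\hv_{k,k'}(t,Y)$ is
non-decreasing in $Y$ and in $k$, and non-increasing in $k'$. Also
$\hv_{k,k'}(s)\leq\hv_{k,k'}(t)$ for $s\in\Sigma(t)$.

\begin{definition}
\label{halving}
Let $p\in\bQ$ and let $E\subseteq\omega$ be infinite. The pair $(p,E)$ is {\em
$(k,k')$--halving\/} if there is $k''$ such that
\[\lim_{n\in E}\ \min\big\{\hv_{k,k'}(t):t\in\Sigma(p(n)),\ \nor[t]\geq
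k''\big\}=\infty.\]
It {\em has halving\/} (with constant $k$) if for some $k$ it is
$(k,k')$--halving for all $k'\geq k$.
\end{definition}

These properties pass from $(p,E)$ to $(q,E')$ whenever $p\leq^*q$ and
$E'\subseteq^*E$. If all creatures of norm at least $2$ at level $n$ have
$\varepsilon$--halves in the sense of \cite[Definition 3.1]{RSS}, then
$\hv_{2,k'}(t)\geq\lfloor 1/\varepsilon\rfloor$ for $t\in K_n$ with
$\nor[t]\geq k'+1$: player I alternately halves and restores the norm. So the
halving property of \cite{RSS} with $\varepsilon_i\to 0$ implies ours.

\begin{lemma}
\label{seal}
Assume that $(p,\omega)$ has halving with constant $k$, that $i(p)\leq m\leq
m'$, $k'\geq k$, $N<\omega$, and that
\begin{enumerate}
\item[(i)] among any $N+1$ conditions $u\geq p$ with $i(u)=m$ there are two,
$u$ and $u'$, such that $u\at{n}\cap u'\at{n}\neq\emptyset$ for all $n<m'$;
\item[(ii)] $\hv_{k,k'}(p(n))>N$ for all $n\geq m'$.
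\end{enumerate}
Then for every $D\subseteq\bQ$ there are $q\geq p$ and a finite $F\subseteq D$
such that
\begin{enumerate}
\item[(a)] $q$ agrees with $p$ below $m'$, and $\nor[q(n)]\geq k'$ for $n\geq
m'$;
\item[(b)] if $u\in D$, $u\geq q$, $i(u)=m$ and $\nor[u(n)]\geq k$ for $n\geq
m'$, then $u$ is compatible with a member of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(p,\omega)$ has halving,
\begin{enumerate}
\item[$(*)$] for every $u\geq^*p$ there are integers $k_n\geq k'$ converging
to infinity such that $\hv_{k,k_n}(u(n))>N$ for almost all $n$.
\end{enumerate}
For $u=p$ we can have this for all $n\geq m'$, by (ii). At each level $n\geq
m'$ start a play of $\Game_{k,k_n}(p(n))$. In all the plays below, I follows a
strategy for making $N+1$ moves.

At stage $l=0,1,\ldots$, let $q_l$ agree with $p$ below $m'$, and for $n\geq
m'$ let $q_l(n)$ be the next move of I at level $n$. Then $q_l\geq p$ is a
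condition satisfying (a). Look for $u\in D$ such that $u\geq q_l$, $i(u)=m$,
$\nor[u(n)]\geq k$ for $n\geq m'$, and for every $a<l$ there is $n<m'$ with
$u\at{n}\cap u_a\at{n}=\emptyset$. If there is none, stop. Otherwise call it
$u_l$ and apply $(*)$ to it. At almost every level $n$, abandon the current
play and start a play of $\Game_{k,k_n}(u_l(n))$ with the new $k_n$. At the
finitely many remaining levels $n\geq m'$, continue the current play by
letting II answer with $u_l(n)$. In this way we get
\[q_l\leq u_l\leq^*q_{l+1}\qquad\mbox{and}\qquad q_{l+1}\at{n}\subseteq
u_l\at{n}\quad\mbox{for all }n\geq m'.\]

By (i) the process stops at some stage $l\leq N$, so I never runs out of
moves. Put $q=q_l$ and $F=\{u_a:a<l\}$. If $u$ is as in (b), then for some
$a<l$ we have $u\at{n}\cap u_a\at{n}\neq\emptyset$ for all $n<m'$. Also
$u\at{n}\subseteq u_a\at{n}$ for $n\geq m'$, and $u_a\leq^*u$. By Lemma
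\ref{factor}(2), $u$ and $u_a$ are compatible.
\end{proof}

\begin{theorem}
\label{getproper}
Suppose that $(p^*,\omega)$ has halving with constant $k$. Suppose also that
for all $p\geq p^*$ and $k'\geq k$ there are arbitrarily large $m$ for which
one can find $p'\geq p$, $m'\geq m$ and $N$ such that
\begin{itemize}
\item $p'$ agrees with $p$ below $m$, and $\nor[p'(n)]\geq k'$ for $m\leq
n<m'$,
\item clauses {\rm (i)} and {\rm (ii)} of Lemma \ref{seal} hold for $p'$.
\end{itemize}
Then $\bQ$ is proper above $p^*$.
\end{theorem}

\begin{proof}
Let $\cM$ be a countable elementary submodel of a large ${\mathcal H}(\theta)$
containing $K,\Sigma,p^*$ and a condition $p_0\geq p^*$. List the open dense
subsets of $\bQ$ in $\cM$ as $\langle D_j:j<\omega\rangle$, each infinitely
often. Apply the assumption with $k'=k+j$ and then Lemma \ref{seal}, inside
$\cM$, for $j=0,1,\ldots$ in turn. We get $i(p_0)\leq m_0<m_1<\ldots$,
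conditions $p_{j+1}\geq p_j$ in $\cM$, and finite sets $F_j\subseteq
D_j\cap\cM$ such that
\begin{itemize}
\item $p_{j+1}$ agrees with $p_j$ below $m_j$, and $\nor[p_{j+1}(n)]\geq j$
for $n\geq m_j$;
\item every $u\in D_j$ with $u\geq p_{j+1}$, $i(u)=m_j$ and all norms at least
$k$ is compatible with a member of $F_j$.
\end{itemize}
Let $q$ agree with $p_j$ below $m_j$ for every $j$. Then $q$ is a condition
stronger than all $p_j$. Let $D\in\cM$ be open dense and $r\geq q$. Take
$u\geq r$ in $D$. After extending the stem of $u$, we may assume that all its
norms are at least $k$ and that $i(u)=m_j$ for some $j$ with $D_j=D$. So $r$
is compatible with a member of $D\cap\cM$, and $q$ is $(\cM,\bQ)$--generic.
\end{proof}

\begin{corollary}
\label{sparse}
If $(p,E)$ has halving, then there is an infinite $E'\subseteq E$ such that
$\bQ_{E'}$ is proper above $p\rest E'$.
\end{corollary}

\begin{proof}
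Let $k$ and $k''=k''(k')$ be as in Definition \ref{halving}. Choose
$n_0<n_1<\ldots$ in $E$ so that
\[\hv_{k,k'}(t)>\prod_{j<i}|\bH(n_j)|\]
whenever $k\leq k'\leq i$, $t\in\Sigma(p(n_i))$ and $\nor[t]\geq k''(k')$. Let
$E'=\{n_i:i<\omega\}$. In $\bQ_{E'}$ the assumption of Theorem \ref{getproper}
holds for all large $m$: leave the given condition unchanged, put $m'=m$, and
let $N$ be the number of stems of length $m$.
\end{proof}

\section{Collapsing without halving}
Here we prove the converse of Corollary \ref{sparse} for weakly big pairs. The
first lemma reduces the construction of an uncountable antichain in $\bQ/G$ to
a problem about finitely many conditions.

For $q\in\bQ$ let $\bQ(q)=\{u\geq q:i(u)=i(q)\}$. We regard $\bQ(q)$ as a
subspace of the product $\prod_{n\geq i(q)}\Sigma(q(n))$ of finite discrete
spaces. Every $r\geq^*q$ becomes a member of $\bQ(q)$ when it is replaced by
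$q$ on a long enough initial segment.

\begin{lemma}
\label{tower}
Let $q\in\bQ$. Let $\cS$ be a set of finite $\leq^*$--increasing sequences
from $\bQ(q)$ that contains the empty sequence and is closed under
subsequences. Assume that
\begin{enumerate}
\item[$(\alpha)$] for every $r\geq^*q$ there is a compact $C\subseteq\bQ(q)$,
consisting of conditions $\geq^*r$, such that for every $\bar{u}\in\cS$ with
all terms $\leq^*r$ the set
\[C_{\bar{u}}=\{v\in C:\bar{u}\conc\langle v\rangle\in\cS\}\]
is closed and nonempty;
\item[$(\beta)$] there is $\chi:\bQ(q)\longrightarrow\omega$ such that
$[u]\cap[v]=\emptyset$ whenever $\langle u,v\rangle\in\cS$ and
$\chi(u)=\chi(v)$.
\end{enumerate}
Then every condition $q'=^*q$ collapses $\con$ in $\bQ$.
\end{lemma}

\begin{proof}
Let $G\subseteq\bT$ be generic with $q\in G$. In $\bV[G]$ we choose
$u_\alpha\in G\cap\bQ(q)$ for $\alpha<\omega_1$ so that all finite
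subsequences of $\langle u_\alpha:\alpha<\omega_1\rangle$ are in $\cS$.

Suppose that $\langle u_\beta:\beta<\alpha\rangle$ has been chosen. Since
$\bT$ is $\sigma$--closed, this sequence is in $\bV$, and $G$ contains an
upper bound $r_0$ of its terms and $q$. Work in $\bV$, let $r\geq^*r_0$, and
take $C$ from $(\alpha)$. If $\bar{u}$ is a subsequence of $\bar{u}'$, then
$C_{\bar{u}'}\subseteq C_{\bar{u}}$. So the sets $C_{\bar{u}}$, for finite
subsequences $\bar{u}$ of $\langle u_\beta:\beta<\alpha\rangle$, have the
finite intersection property. By compactness they have a common element, and
any such element can serve as $u_\alpha$. Thus the possible choices of
$u_\alpha$ are dense above $r_0$ in $\bT$, and one of them is in $G$.

Uncountably many $u_\alpha$ have the same value of $\chi$. By $(\beta)$ they
form an antichain in $\bQ/G$. Now apply Theorem \ref{dich}(2).
\end{proof}

\begin{theorem}
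\label{collapse}
Let $(K,\Sigma)$ be weakly big and $p\in\bQ$. If no pair $(q,E)$ with
$q\geq^*p$ has halving, then $p$ collapses $\con$.
\end{theorem}

\begin{proof}
The assumption passes to stronger conditions. So it is enough to find one
$q\geq^*p$ to which Lemma \ref{tower} applies. We first bound the halving
numbers.

\begin{claim}
\label{stable}
There are $q\geq^*p$, an infinite set $E$, and integers $k^+\geq k$ (for
$k<\omega$) such that for all $k,j<\omega$ there is $\ell$ with the following
property. If $n\in E\setminus\ell$, $t\in\Sigma(q(n))$ and $\nor[t]\geq\ell$,
then some $s\in\Sigma(t)$ has $\nor[s]\geq j$ and $\hv_{k,k^+}(s)<\ell$.
\end{claim}

\begin{proof}[Proof of the Claim]
Call $(q',E')$ stronger than $(q,E)$ if $q\leq^*q'$ and $E'\subseteq^*E$. This
order is $\sigma$--closed. Fix $k$ and a pair stronger than $(p,\omega)$. If
the $(k,k')$--halving pairs were dense above it for every $k'\geq k$, we would
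find a pair that has halving. So there are $k^+$ and a stronger pair above
which no pair is $(k,k^+)$--halving. Do this for $k=0,1,\ldots$ in turn, and
let $(q,E)$ be an upper bound of the pairs obtained.

Suppose that the assertion fails for $k,j$. Then there are
$n_0<n_1<\ldots$ in $E$ and $t_i\in\Sigma(q(n_i))$ with $\nor[t_i]\geq i$ such
that $\hv_{k,k^+}(s)\geq i$ for all $s\in\Sigma(t_i)$ of norm at least $j$.
Let $q'$ result from $q$ by putting $t_i$ at level $n_i$. Then
$(q',\{n_i:i<\omega\})$ is $(k,k^+)$--halving with $k''=j$, a contradiction.
\end{proof}

Choose integers $0=\kappa_0<\kappa_1<\ldots$ such that
$\kappa_{j+1}\geq\kappa_j^+$ and Definition \ref{pairs}(2) holds with
$k=\kappa_j$, $k'=\kappa_{j+1}$. Fix $i$ for a moment. Apply Claim
\ref{stable} successively to $k=\kappa_0,\ldots,\kappa_i$, each time keeping
enough norm for the remaining applications. Halving numbers do not increase
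when we pass to stronger creatures. So we get an integer $c_i\geq 1$ such that
for almost all $n\in E$ there is $s\in\Sigma(q(n))$ with
\[\nor[s]\geq\kappa_{i+2}\qquad\mbox{and}\qquad\sum_{j\leq
i}\hv_{\kappa_j,\kappa_{j+1}}(s)\leq c_i.\]
Since $c_i$ does not depend on $n$, we may now put $M_i=8c_{i+1}^2$ and choose
finite sets $B_i$ of such levels $n\geq i(q)$ with
\[\max B_i<\min B_{i+1}\qquad\mbox{and}\qquad
|B_i|=4(c_i+1)M_i^{2c_{i+1}+1}.\]
For $n\in B_i$ replace $q(n)$ by a creature $s$ as above, and call the
resulting condition $q$ again. For $n\in B_i$ and $Y\subseteq q\at{n}$ let
\[\rho_n(Y)=\sum_{j\leq i}\hv_{\kappa_j,\kappa_{j+1}}(q(n),Y).\]
This function is monotone, with values in $\{0,\ldots,c_i\}$. Moreover,
\begin{enumerate}
\item[$(\circledast)$] if $j\leq i$, $n\in B_i$, $t\in\Sigma(q(n))$ and
$\nor[t]\geq\kappa_{j+1}$, then some $s\in\Sigma(t)$ has
$\nor[s]\geq\kappa_j$ and $\rho_n(\pos(s))<\rho_n(\pos(t))$.
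\end{enumerate}
Indeed, $t$ is a legal first move in
$\Game_{\kappa_j,\kappa_{j+1}}(q(n),\pos(t))$. The halving number of this game
is finite, so II has an answer that lowers it, and the other summands cannot
increase.

For $u,v\in\bQ(q)$ we make the following definitions.
\begin{itemize}
\item $h_i(u)=\big\lfloor\frac{2}{|B_i|}\sum_{n\in
B_i}\rho_n(u\at{n})\big\rfloor$. Thus $0\leq h_i(u)\leq 2c_i$.
\item {\em $v$ avoids $u$ on $B_i$\/} if $u\at{n}\cap v\at{n}=\emptyset$ for
at least $M_i^{h_{i+1}(v)}$ levels $n\in B_i$.
\item $u\lhd_i v$ if there is no $i'\geq i$ such that $v$ avoids $u$ on
$B_{i'}$.
\end{itemize}
Let $\cS$ consist of the $\leq^*$--increasing sequences $\langle
u_a:a<\ell\rangle$ from $\bQ(q)$ such that for every $i<\omega$:
\begin{enumerate}
\item[$(1)_i$] if $a<b$ and $u_a\lhd_i u_b$, then $h_i(u_a)>h_i(u_b)$;
\item[$(2)_i$] if $a<b<c$, $u_a\lhd_i u_c$ and $u_b\lhd_i u_c$, then
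$u_a\lhd_i u_b$.
\end{enumerate}
Then $\cS$ is closed under subsequences. By $(1)_0$, clause $(\beta)$ of Lemma
\ref{tower} holds with $\chi=h_0$.

To verify $(\alpha)$, let $r\geq^*q$. Replacing $r$ by $q$ on an initial
segment, we may assume that $r\in\bQ(q)$ and that $\nor[r(n)]\geq\kappa_2$ for
all $n\in\bigcup_iB_i$. Let $j_i$ be the largest $j\leq i$ such that
$\nor[r(n)]\geq\kappa_{j+2}$ for all $n\in B_i$. Then $j_i\to\infty$. Let $C$
consist of all $v$ that coincide with $r$ outside $\bigcup_iB_i$ and satisfy
\[v(n)\in\Sigma(r(n)),\qquad\nor[v(n)]\geq\kappa_{j_i},\qquad
\rho_n(v\at{n})<\rho_n(r\at{n})\qquad\mbox{for }n\in B_i.\]
By $(\circledast)$, $C$ is a product of nonempty finite sets. Its members are
conditions stronger than $r$.

Let $\bar{u}=\langle u_a:a<\ell\rangle\in\cS$ have all terms $\leq^*r$. Choose
$J$ so that
\[r\at{n}\subseteq u_{\ell-1}\at{n}\subseteq\ldots\subseteq
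u_0\at{n}\qquad\mbox{for all }n\geq\min B_J.\]
If $v\in C$ and $i\geq J$, then no term of $\bar{u}\conc\langle v\rangle$
avoids another on $B_i$, and $h_i(v)<h_i(r)\leq h_i(u_a)$ for all $a$. So
$(1)_i$ and $(2)_i$ hold for $\bar{u}\conc\langle v\rangle$. For $i<J$ these
demands depend only on the restriction of $v$ to $B_0\cup\ldots\cup B_J$.
Hence $C_{\bar{u}}$ is closed. To see that it is nonempty, choose $v$ on the
sets $B_i$ with $i\geq J$ in any way allowed by $C$, and use the next claim
for $i=J-1,\ldots,0$.

\begin{claim}
Suppose that $v$ has been chosen on all $B_{i'}$ with $i'>i$, and that
$(1)_{i+1}$ and $(2)_{i+1}$ hold for $\bar{u}\conc\langle v\rangle$. Then $v$
can be chosen on $B_i$, as allowed by $C$, so that $(1)_i$ and $(2)_i$ hold.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $h=h_{i+1}(v)$, $M=M_i$, $j=j_i$, and let
\[P=\{a<\ell:u_a\lhd_{i+1}v\}.\]
By $(2)_{i+1}$ we have $u_a\lhd_{i+1}u_b$ for $a<b$ in $P$. So by $(1)_{i+1}$
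the numbers $h_{i+1}(u_a)$, $a\in P$, are distinct and larger than $h$. In
particular $|P|\leq 2c_{i+1}$.

For $n\in B_i$ let $T_n=\{t\in\Sigma(r(n)):\nor[t]\geq\kappa_{j+1}\}$. By weak
bigness, for every set $Y$ there is $t\in T_n$ with $\pos(t)$ contained in $Y$
or disjoint from $Y$. We consider tasks of two kinds.
\begin{itemize}
\item Call $n\in B_i$ {\em usable for\/} $a\in P$ if $\pos(t)\cap
u_a\at{n}=\emptyset$ for some $t\in T_n$. The index $a$ is a task if at least
$M^{h+1}$ levels are usable for it.
\item A pair $a<b$ from $P$ is a task if $u_b$ avoids $u_a$ on $B_i$. A level
$n\in B_i$ is {\em usable for\/} this pair if $u_a\at{n}\cap
u_b\at{n}=\emptyset$. There are at least $M^{h_{i+1}(u_b)}\geq M^{h+1}$ such
levels.
\end{itemize}
The number of tasks is at most $|P|^2\leq M/2$. So we can greedily assign to
the tasks pairwise disjoint sets of $2M^h$ usable levels each. At most
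$M^{h+1}$ levels get assigned. Now choose $t_n\in T_n$ for $n\in B_i$ as
follows.
\begin{itemize}
\item If $n$ is assigned to $a$, make $\pos(t_n)$ disjoint from $u_a\at{n}$.
\item If $n$ is assigned to a pair $a<b$, make $\pos(t_n)$ contained in
$u_a\at{n}$ or disjoint from it. Then $\pos(t_n)$ is disjoint from $u_b\at{n}$
or from $u_a\at{n}$.
\item If $n$ is not assigned, let $t_n$ minimize $\rho_n(\pos(t))$ over $t\in
T_n$.
\end{itemize}
By $(\circledast)$ take $v(n)\in\Sigma(t_n)$ with $\nor[v(n)]\geq\kappa_j$ and
$\rho_n(v\at{n})<\rho_n(\pos(t_n))$. This is allowed by $C$. If $a$ is a task,
then $v$ avoids $u_a$ on $B_i$. If the pair $a<b$ is a task, then $v$ avoids
at least one of $u_a,u_b$ on $B_i$.

For $(2)_i$, let $a<b$ and $u_a,u_b\lhd_i v$. Then $a,b\in P$, so
$u_a\lhd_{i+1}u_b$. The pair $a<b$ is not a task, so $u_a\lhd_i u_b$.

For $(1)_i$, let $u_a\lhd_i v$. Then $a\in P$ and $a$ is not a task. Hence all
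but at most $2M^{h+1}$ levels $n\in B_i$ are neither assigned nor usable for
$a$. At such a level $u_a\at{n}$ contains $\pos(t)$ for some $t\in T_n$, and
so
\[\rho_n(v\at{n})\leq\rho_n(\pos(t_n))-1\leq\rho_n(u_a\at{n})-1.\]
At the other levels $\rho_n(v\at{n})-\rho_n(u_a\at{n})\leq c_i$. Since $h\leq
2c_{i+1}$, we get
\[\frac{1}{|B_i|}\sum_{n\in B_i}\big(\rho_n(v\at{n})-\rho_n(u_a\at{n})\big)
\leq -1+\frac{2M^{h+1}(c_i+1)}{|B_i|}\leq-\frac{1}{2}.\]
Therefore $h_i(v)<h_i(u_a)$.
\end{proof}

Thus $(\alpha)$ holds, and Lemma \ref{tower} completes the proof.
\end{proof}

\begin{theorem}
\label{main}
Let $(K,\Sigma)$ be weakly big and $p\in\bQ$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some infinite $E$, the condition $p\rest E$ does not collapse
$\con$ in $\bQ_E$.
\item[(b)] For some infinite $E$ and $q\geq p$, the forcing $\bQ_E$ is proper
above $q\rest E$.
\item[(c)] For some infinite $E$ and $q\geq p$, the pair $(q,E)$ has halving.
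\end{enumerate}
In particular, if $\bQ$ is proper, then for every $p$ and every infinite $E$
there are $q\geq p$ and an infinite $E'\subseteq E$ such that $(q,E')$ has
halving.
\end{theorem}

\begin{proof}
Corollary \ref{sparse} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is
clear. Assume (a). Theorem \ref{collapse}, applied to $\bQ_E$, gives
$q_0\geq^*p\rest E$ and $E'\subseteq E$ such that $(q_0,E')$ has halving. Let
$q$ coincide with $q_0$ at all large levels in $E$ and with $p$ elsewhere.
Then $(q,E')$ witnesses (c). If $\bQ$ is proper, then every infinite $E$
witnesses (a), and the last assertion follows.
\end{proof}

We turn to creatures that are just sets of possibilities.

\begin{corollary}
\label{norms}
Let $\varphi_n:\cP(\bH(n))\longrightarrow{\mathbb R}^{\geq 0}$ be monotone
functions with $\varphi_n(\emptyset)=0$. Assume that their values on
singletons are bounded, uniformly in $n$, and that for every $k$ there is $k'$
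such that for all $n,A,B$
\[\varphi_n(A\cup B)\geq k'\quad\Rightarrow\quad
\max\{\varphi_n(A),\varphi_n(B)\}\geq k.\]
Then the forcing consisting of all sequences of nonempty sets
$A_n\subseteq\bH(n)$ with $\lim_n\varphi_n(A_n)=\infty$, in which smaller sets
are stronger, is either empty or equivalent to $\Coll$.
\end{corollary}

\begin{proof}
Let $K_n$ consist of the nonempty sets $A\subseteq\bH(n)$, with $\pos(A)=A$
and $\nor[A]=\varphi_n(A)$, and let $\Sigma(A)$ consist of the nonempty
subsets of $A$. This pair is weakly big. The map $p\mapsto\langle
p\at{n}:n<\omega\rangle$ is a dense embedding of $\bQ$ into our forcing.

Given $k\geq 1$, take $k'\geq k$ as in the assumption and larger than all
values on singletons. Let II answer the first move of I with a minimal subset
$A$ such that $\varphi_n(A)\geq k$. If $\varphi_n(A)\geq k'$, then $A$ is a
union of two proper subsets, and one of them contradicts minimality. So
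$\varphi_n(A)<k'$, and I cannot move again. Hence $\hv_{k,k'}(t)\leq 1$ for
all $t$, no pair has halving, and Theorem \ref{collapse} applies.
\end{proof}

Submeasures satisfy the displayed implication with $k'=2k$. Now let $g$ be a
non-decreasing nonnegative function, and let
$f:\omega\times\omega\longrightarrow\omega$. Conditions of the forcing
$\bQ^*_f(K^{\bH}_g,\Sigma^{\bH}_g)$ from \cite[Remark 2.9(2)]{RSS} are given
by sequences of nonempty sets $A_n\subseteq\bH(n)$ such that, for every $k$,
we have $g(|A_n|)>f(k,n)$ for almost all $n$. The question was whether this
forcing can be proper when $\bH$ and $f$ are fast enough, the main case being
$g=\log_2$. Fast functions \cite[Definition 1.1.12]{RoSh} satisfy the
assumption on $f$ below.

\begin{corollary}
\label{answer}
Assume that $f(k+1,n)>2f(k,n)$ for all $k,n$, and that $g(2x)\leq 2g(x)+1$ for
all positive integers $x$ (e.g., $g(x)=\log_2x$ or $g(x)=x$). Then, for every
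$\bH$, the forcing $\bQ^*_f(K^{\bH}_g,\Sigma^{\bH}_g)$ is either empty or
equivalent to $\Coll$.
\end{corollary}

\begin{proof}
For nonempty $A\subseteq\bH(n)$ let $\varphi_n(A)$ be the number of $k$ with
$f(k,n)<g(|A|)$. Since $f(k,n)\geq k$, this number is finite, and it is at
most $g(1)+1$ for singletons. If $\varphi_n(A\cup B)\geq k+2$ and
$|A|\geq|B|$, then
\[2g(|A|)+1\geq g(2|A|)>f(k+1,n)\geq 2f(k,n)+1,\]
so $\varphi_n(A)\geq k+1$. Now use Corollary \ref{norms}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The assumption on $g$ holds whenever the pair
$(K^{\bH}_g,\Sigma^{\bH}_g)$ is big. Some such assumption is needed: if
$g(|\bH(n)|-1)\leq f(0,n)$ for all $n$, then every condition has $A_n=\bH(n)$
for almost all $n$, and the forcing is countable.
\item Weak bigness cannot be dropped from Theorem \ref{collapse}. Let
$|\bH(n)|\to\infty$, and give a nonempty set $A\subseteq\bH(n)$ the norm
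$\log_2\big(|\bH(n)|/(|\bH(n)\setminus A|+1)\big)$. Then $\hv_{k,k+2}(A)\leq
1$. But any two conditions with the same stem and all norms at least $2$ are
compatible, so the forcing is ccc.
\end{enumerate}
\end{remark}

\section{A threshold for products}
We now find exactly how sparse the levels have to be for a family of creatures
with a halving parameter of the usual kind. (The creatures of \cite[Definition
4.3]{RSS} are similar, with one more logarithm.) For a nonempty finite set $A$
we write $\|A\|=\lfloor\log_2|A|\rfloor$.

\begin{definition}
A sequence $\bar{d}=\langle d_n:n<\omega\rangle$ of integers $d_n\geq 2$ is
{\em admissible\/} if it is non-decreasing and $n/d_n$ is bounded. Given such
a $\bar{d}$, fix any $\bH$ with $\lim_n\log_{d_n}\|\bH(n)\|=\infty$. Let $K_n$
consist of all $t=(A,a)$ with $\emptyset\neq A\subseteq\bH(n)$, $a\in\omega$
and $a\leq\|A\|$. We put
\begin{itemize}
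\item $\pos(t)=A$, $\gamma(t)=\|A\|-a$ and
$\nor[t]=\log_{d_n}\max\{1,\gamma(t)\}$,
\item $\Sigma(t)=\{(A',a')\in K_n:A'\subseteq A\mbox{ and }a'\geq a\}$.
\end{itemize}
The resulting forcing is denoted by $\bQ^{\bar{d}}$.
\end{definition}

\begin{theorem}
\label{threshold}
Let $\bar{d}$ be admissible.
\begin{enumerate}
\item If for every $k$ there are infinitely many $n$ with
$d_{n+1}>2^{d_n^k}$, then $\bQ^{\bar{d}}$ is proper.
\item Otherwise $\bQ^{\bar{d}}$ is equivalent to $\Coll$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad In $\Game_{0,k'}(t)$ at level $n$, let I play
$(Y_l,\|Y_l\|-d_n^{k'})$ for as long as this is legal. Every answer of II
satisfies $\|Y_{l+1}\|\geq\|Y_l\|-d_n^{k'}$. Hence
$\hv_{0,k'}(t)\geq\lfloor\gamma(t)/d_n^{k'}\rfloor$, and this is at least
$d_n$ when $\nor[t]\geq k'+1$. So every pair $(p,\omega)$ has halving with
constant $0$.

We check the other assumption of Theorem \ref{getproper}. Given $p$ and $k'$,
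take any $m\geq i(p)$ such that $\nor[p(n)]\geq k'+1$ for $n\geq m$. For
$m'>m$ consider
\[N=2^{m'(d_{m'-1}^{k'}+1)}\cdot\prod_{n<m}|\bH(n)|.\]
By admissibility, $\log_2N\leq d_{m'-1}^{k'+2}$ for all large $m'$. So we can
choose $m'$ with $N<d_{m'}$. Obtain $p'$ from $p$ by raising the parameters
$a$ so that $\gamma(p'(n))=d_n^{k'}$ for $m\leq n<m'$. For $n\geq m'$ we have
$\hv_{0,k'}(p'(n))\geq d_n>N$, which is (ii). If $u\geq p'$ and $i(u)=m$, then
\[|u\at{n}|\geq 2^{-d_n^{k'}-1}\,|p'\at{n}|\qquad\mbox{for }m\leq n<m'.\]
Thus $\prod_{n<m'}u\at{n}$ occupies at least the fraction $1/N$ of the set
$\prod_{n<m}\bH(n)\times\prod_{m\leq n<m'}p'\at{n}$. This gives (i).
\medskip

\noindent (2)\quad Fix $k$ with $d_{n+1}\leq 2^{d_n^k}$ for almost all $n$,
and put $e_n=d_n^{k+1}+2$. By raising the parameters $a$ and extending the
stem, every condition can be strengthened to a condition $q$ such that for all
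$n\geq i(q)$
\[d_{n+1}\leq 2^{d_n^k},\qquad\gamma(q(n))\geq e_n,\qquad
\gamma(q(n+1))\leq d_{n+1}^{\,d_n}.\]
Then $\gamma(q(n+1))+2\leq 2^{e_n-1}$. It suffices to show that Lemma
\ref{tower} applies to such a $q$.

Let $\cS$ consist of the $\leq^*$--increasing sequences $\langle
u_b:b<\ell\rangle$ from $\bQ(q)$ such that for all $n\geq i(q)$:
\begin{enumerate}
\item[$(*)_n$] if $b<c$ and $u_c\at{j}\subseteq u_b\at{j}$ for all $j>n$, then
either $u_c\at{n}\cap u_b\at{n}=\emptyset$, or else $u_c\at{n}\subseteq
u_b\at{n}$ and $\|u_c\at{n}\|<\|u_b\at{n}\|$.
\end{enumerate}
For a sequence in $\cS$, $b<c$ and $n\geq i(q)$, downward induction from a
large level shows:
\begin{enumerate}
\item[$(**)$] if $u_b\at{j}$ meets $u_c\at{j}$ for all $j\geq n$, then
$u_c\at{j}\subseteq u_b\at{j}$ and $\|u_c\at{j}\|<\|u_b\at{j}\|$ for all
$j\geq n$.
\end{enumerate}
So $(\beta)$ holds with $\chi(u)=\|u\at{i(q)}\|$.

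For $(\alpha)$, we may assume that $r\in\bQ(q)$ and that $r(n)=(A_n,a_n)$
satisfies $\gamma(r(n))\geq e_n$ for all $n\geq i(q)$. Let $C$ consist of all
$v$ with stem $w^q$ such that
\[v(n)=(A'_n,a_n),\qquad A'_n\subseteq A_n,\qquad\|A'_n\|=\|A_n\|-e_n
\qquad\mbox{for }n\geq i(q).\]
The set $C$ is compact. Its members are conditions, because $e_n\leq
d_n^{k+2}$ for large $n$. Let $\bar{u}\in\cS$ have all terms $\leq^*r$, and
choose $J\geq i(q)$ so that $A_n\subseteq u_b\at{n}$ for all $b$ and all
$n\geq J$. For $v\in C$, the sequence $\bar{u}\conc\langle v\rangle$ satisfies
$(*)_n$ for $n\geq J$, and the remaining demands depend only on the levels
below $J$. So $C_{\bar{u}}$ is closed.

To find a member of $C_{\bar{u}}$, choose $v(n)$ for $n\geq J$ in any way
allowed by $C$, and proceed downwards. At a level $n$ with $i(q)\leq n<J$, let
\[P=\{b:v\at{j}\subseteq u_b\at{j}\mbox{ for all }j>n\}.\]
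By $(**)$, the numbers $\|u_b\at{n+1}\|$ for $b\in P$ are distinct, so
$|P|\leq\gamma(q(n+1))+1$. By $(**)$ and $(*)_n$, any two of the sets
$u_b\at{n}$, $b\in P$, are nested or disjoint. Hence these sets cut $A_n$ into
at most $|P|+1\leq 2^{e_n-1}$ pieces. The largest piece $Y$ has
$\|Y\|\geq\|A_n\|-e_n+1$. Take $A'_n\subseteq Y$ with $\|A'_n\|=\|A_n\|-e_n$.
For $b\in P$, the set $u_b\at{n}$ either contains $Y$ or is disjoint from it,
so $(*)_n$ holds for $\bar{u}\conc\langle v\rangle$.
\end{proof}

\begin{corollary}
\label{products}
Let $\bar{d}^0,\ldots,\bar{d}^{\ell-1}$ be admissible. The product
$\prod_{i<\ell}\bQ^{\bar{d}^i}$ is proper if and only if for every $k$ there
are arbitrarily large $x$ such that none of the sequences has a term in the
interval $(x,2^{x^k}]$. Otherwise the product is equivalent to $\Coll$.
\end{corollary}

\begin{proof}
List all terms of all the sequences, with repetitions, in non-decreasing
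order. This gives an admissible $\bar{d}$, and the product is equivalent to
$\bQ^{\bar{d}}$ for the correspondingly interleaved $\bH$. The condition above
is equivalent to the assumption of Theorem \ref{threshold}(1) for $\bar{d}$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $\bQ^{\bar{d}}$ is proper, then so are all its finite powers.
\item For every admissible $\bar{d}$ there is an admissible $\bar{d}'$ such
that $\bQ^{\bar{d}'}$ is proper and $\bQ^{\bar{d}}\times\bQ^{\bar{d}'}$ is
equivalent to $\Coll$.
\item Let $\cF\subseteq\cP(\ell)$ be nonempty and closed under subsets, where
$\ell<\omega$. There are admissible $\bar{d}^i$ ($i<\ell$) such that, for
$F\subseteq\ell$, the product $\prod_{i\in F}\bQ^{\bar{d}^i}$ is proper if and
only if $F\in\cF$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Corollary \ref{products}, which gives (1) at once.

\noindent (2)\quad Choose terms $4\leq y_0<y_1<\ldots$ of $\bar{d}$ so that
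the numbers $x_j=\lceil\log_2y_j\rceil$ satisfy $x_{j+1}>2^{y_j}$. Let
$\bar{d}'$ enumerate the integers $\geq 2$ outside $\bigcup_j(x_j,2^{y_j})$.
For each $k$ we have $y_j>x_j^k$ for large $j$, so $\bQ^{\bar{d}'}$ is proper.
In the merged sequence, the term following a term $x$ is always at most $2^x$.

\noindent (3)\quad Take integers $2\leq x_0<x_1<\ldots$ with
$x_{j+1}>2^{x_j^j}$, and put $I_j=(x_j,2^{x_j^j}]$. List $\cF$ as $\langle
F_j:j<\omega\rangle$, each member infinitely often. Let $\bar{d}^i$ enumerate
the integers $\geq 2$ outside $\bigcup\{I_j:i\in F_j\}$. If $F\in\cF$, then
the sequences $\bar{d}^i$, $i\in F$, all miss infinitely many of the same
intervals $I_j$. If $F\notin\cF$, then every integer $\geq 2$ occurs in one of
them.
\end{proof}

\begin{remark}
Corollary \ref{equiv} characterizes the properness of $\qfor$ for every
creating pair, but it refers to a generic extension. Theorems \ref{main} and
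\ref{threshold} are combinatorial, but the first allows the levels to be
thinned out and the second concerns particular creatures. We do not know
whether there is a condition on the finite sets $K_n$ that is equivalent to
the properness of $\qfor$ in general.
\end{remark}

\end{document}
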